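\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{On the Guilloux--Will component of the $\SL(3,\C)$-character variety of the Whitehead link group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guilloux and Will proved that the pairs of regular order three elements of $\SL(3,\C)$ define a four-dimensional component of the character variety of the Whitehead link group. We give a short proof of this theorem, which needs no computer. The Cayley--Hamilton theorem turns the defining relation of the group into a linear relation between four matrices, and we check on one representation with finite image that these matrices are independent.
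\end{abstract}

\section{Introduction}

Let $M$ be a $3$-manifold. Geometric structures on $M$ give rise, through their holonomy, to points in the character varieties of $\pi_1(M)$. Hyperbolic structures lead to the target group $\mathrm{PSL}(2,\C)$, and spherical CR structures lead to $\mathrm{SU}(2,1)$ and to its complexification $\SL(3,\C)$. Two methods have been used to compute $\SL(3,\C)$-character varieties. One starts from an ideal triangulation and its gluing equations, and the other from a presentation of the group. For the figure eight knot, the first was carried out by Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite \cite{FGKRT}, and the second by Heusener, Mu\~noz and Porti \cite{HMP}.

This note is concerned with the Whitehead link. With the convention $[x,y]=xyx^{-1}y^{-1}$, the fundamental group of its complement has the classical presentation
\begin{equation}\label{eq:classical}
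\pi=\la x,y \mid [x,y][x,y^{-1}][x^{-1},y^{-1}][x^{-1},y]\ra .
\end{equation}
We write $\chi_3(\pi)=\Hom(\pi,\SL(3,\C))/\!/\SL(3,\C)$ for its character variety.

The elements $a=x^{-1}y$ and $b=x^{-2}y$ generate $\pi$, and imposing $a^3=b^3=1$ gives the quotient $\pi'=\Z_3*\Z_3$. The holonomies of the spherical CR uniformisations of the Whitehead link complement found by Schwartz \cite{Sch} and by Parker and Will \cite{PW} factor through $\pi'$. Call an order three element of $\SL(3,\C)$ \emph{regular} if its eigenvalues are distinct. Let $X_0\subset\chi_3(\pi)$ be the set of classes of representations that send both $a$ and $b$ to regular order three elements. We give a new proof of the following result.

\begin{theo}[Guilloux--Will {\cite[Theorem 1]{GW}}]\label{thm:main}
The set $X_0$ is an irreducible component of $\chi_3(\pi)$, and its dimension is $4$. No representation whose class lies in $X_0$ is faithful.
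\end{theo}

The proof in \cite{GW} bounds $\dim X_0$ from below using Lawton's description of the character variety of the free group of rank two \cite{Law}. It then bounds the local dimension of $\chi_3(\pi)$ from above at the Parker--Will representation. This second step goes through decorated representations and the gluing equations of an ideal triangulation, and it ends with the computer calculation of the kernel of a $48\times48$ matrix over $\mathbb Q(i,\sqrt3,\sqrt5)$.

Two other works are close to our subject. Acosta \cite{Aco} described the character variety of $\pi'$, of which $X_0$ is the only component of positive dimension. Chen \cite{Chen} developed a general method for computing the irreducible $\SL(3,\C)$-characters of two-generator groups, aimed in particular at double twist links, a family that includes the Whitehead link. His method rests on Cayley--Hamilton identities and on bases of the matrix algebra built from words in the generators. Our argument uses tools of the same kind, but it requires no result from these papers and no equations for $\chi_3(\pi)$. From \cite{PW,GW} we take the generators $a$ and $b$, and from \cite{GW} the idea of testing a single point of $X_0$.

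The proof has two steps.
\begin{itemize}
\item The set $X_0$ is irreducible of dimension $4$, because it is the quotient of a product of two conjugacy classes (Proposition \ref{pr:dim}).
\item The relation of $\pi$ forces four explicit matrices to satisfy a linear relation whose coefficients are, up to sign, the traces of the images of $a^{\pm1}$ and $b^{\pm1}$. Wherever these matrices are independent, the four traces vanish and the class of the representation lies in $X_0$. Independence is an open condition, and it holds at a representation with finite image (Proposition \ref{pr:key}).
\end{itemize}

The note is organised as follows. Section \ref{s:group} puts the relation of $\pi$ in a convenient form. In Section \ref{s:char} we prove Proposition \ref{pr:dim}, state Proposition \ref{pr:key} and deduce the theorem. Section \ref{s:linear} contains the proof of Proposition \ref{pr:key}.

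\section{The Whitehead link group}\label{s:group}

The following presentation is a variant of the one used in \cite{PW,GW}. We include the verification.

\begin{lem}\label{lem:pres}
Set $c=b^{-2}ab$. Then $\pi=\la a,b\mid [c,\,a^{-3}b^3]\ra$.
\end{lem}

\begin{proof}
The elements $a$ and $b$ form a basis of the free group on $x$ and $y$, with $x=ab^{-1}$ and $y=ab^{-1}a$. In this free group,
\begin{align*}
[x,y]&=y\,b^{-1}aba^{-2}ba^{-1}, & [x,y^{-1}]&=ab^{-1}a^{-1}b,\\
[x^{-1},y^{-1}]&=ba^{-1}b^{-1}a, & [x^{-1},y]&=a^2b^{-1}y^{-1}.
\end{align*}
The relator in \eqref{eq:classical} is therefore
\[
y\,b^{-1}aba^{-3}b^2a^{-1}b^{-1}a^3b^{-1}\,y^{-1}=(yb)\,[c,\,a^{-3}b^3]\,(yb)^{-1}.\qedhere
\]
\end{proof}

\section{The $\SL(3,\C)$-character variety}\label{s:char}

\subsection{Generalities}

We use the Zariski topology throughout. Let $R=\Hom(\pi,\SL(3,\C))$. For $\rho\in R$ we always write
\[
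A=\rho(a),\qquad B=\rho(b),\qquad C=\rho(c)=B^{-2}AB .
\]
By Lemma \ref{lem:pres}, $R$ is the algebraic set of pairs $(A,B)\in\SL(3,\C)^2$ such that $A^{-3}B^3$ commutes with $C$. The regular functions on $\chi_3(\pi)$ are the conjugation invariant regular functions on $R$. We need two standard properties of the quotient map $q:R\to\chi_3(\pi)$.
\begin{enumerate}
\item[(Q1)] The map $q$ is onto, and it sends closed conjugation invariant sets to closed sets \cite[Theorem 3.5]{New}.
\item[(Q2)] If $\rho$ is irreducible, the fibre of $q$ through $\rho$ is the conjugacy class of $\rho$ \cite[Chapter 1]{LM}.
\end{enumerate}
By Schur's lemma, the conjugacy class in (Q2) has dimension $8$.

\subsection{Regular elements of order three}

Let $\om=e^{2i\pi/3}$, and consider the following elements of $\SL(3,\C)$:
\[
D=\begin{pmatrix}1&0&0\\0&\om&0\\0&0&\om^2\end{pmatrix},\qquad
P=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}.
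\]
These are the classical clock and shift matrices of Sylvester and Weyl. They satisfy
\begin{equation}\label{eq:weyl}
D^3=P^3=I,\qquad P^jD^i=\om^{-ij}D^iP^j .
\end{equation}
The nine matrices $D^iP^j$, with $i,j\in\{0,1,2\}$, form a basis of $M_3(\C)$. Indeed, $I,D,D^2$ span the diagonal matrices, and the supports of $I,P,P^2$ partition the nine entries.

The characteristic polynomial of $M\in\SL(3,\C)$ is $t^3-\tr(M)t^2+\tr(M^{-1})t-1$. Hence $M$ is regular of order three if and only if $\tr M=\tr M^{-1}=0$. Such elements form the conjugacy class $\mathcal C$ of $D$, which contains $P$. If $A,B\in\mathcal C$, then $A^{-3}B^3=I$, so the pair $(A,B)$ belongs to $R$.

\begin{defi}
We set $R_0=\mathcal C\times\mathcal C\subset R$, so that $X_0=q(R_0)$. We denote by $\rho_1\in R_0$ the representation given by $(A,B)=(D,P)$.
\end{defi}

The image of $\rho_1$ is the Heisenberg group of order $27$. It spans $M_3(\C)$, so $\rho_1$ is irreducible.

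\subsection{The dimension of $X_0$}

\begin{prop}\label{pr:dim}
The set $X_0$ is closed and irreducible, of dimension $4$. Moreover $q^{-1}(X_0)=R_0$.
\end{prop}

\begin{proof}
The set $R_0$ is cut out in $R$ by the invariant equations
\begin{equation}\label{eq:traces}
\tr A=\tr A^{-1}=\tr B=\tr B^{-1}=0 .
\end{equation}
As $q$ is onto, the same equations cut out $X_0$ in $\chi_3(\pi)$. Thus $X_0$ is closed and $q^{-1}(X_0)=R_0$.

The class $\mathcal C$ is an orbit of the connected group $\SL(3,\C)$, with stabiliser the diagonal torus. It is therefore irreducible of dimension $6$. So $R_0$ is irreducible of dimension $12$, and its image $X_0$ is irreducible.

The pairs for which the nine matrices $A^iB^j$ span $M_3(\C)$ form an open subset of $R_0$, which contains $\rho_1$ and is thus dense. These pairs are irreducible representations. By (Q2), the general fibre of $q:R_0\to X_0$ has dimension $8$, and so $\dim X_0=12-8=4$.
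\end{proof}

\subsection{Separating $X_0$ from the other components}

The main point is the following statement, which is proved in Section \ref{s:linear}.

\begin{prop}\label{pr:key}
There is a closed conjugation invariant subset $Z$ of $R$ such that $R=R_0\cup Z$ and $\rho_1\notin Z$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (Q1), the set $q(Z)$ is closed and $\chi_3(\pi)=X_0\cup q(Z)$. The invariant set $Z$ contains no conjugate of $\rho_1$, so $q(\rho_1)\notin q(Z)$ by (Q2). Since $X_0$ is irreducible, it lies in an irreducible component $X$ of $\chi_3(\pi)$. This component is contained in one of the two closed sets $X_0$ and $q(Z)$, and it contains $q(\rho_1)$. Hence $X=X_0$. Its dimension is $4$ by Proposition \ref{pr:dim}.

A representation whose class lies in $X_0$ belongs to $R_0$, so its kernel contains $a^3$. By Lemma \ref{lem:pres}, the abelianisation of $\pi$ is free abelian on $a$ and $b$. Thus $a^3\neq1$ in $\pi$, and the representation is not faithful.
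\end{proof}

\section{A linear relation: proof of Proposition \ref{pr:key}}\label{s:linear}

To each $\rho\in R$ we attach the linear map
\[
L:M_3(\C)\longrightarrow M_3(\C),\qquad L(M)=A^{-3}M\,C-C\,A^{-3}M .
\]
Let $Z$ be the set of $\rho\in R$ for which the four matrices
\[
L(A),\quad L(A^2),\quad L(B),\quad L(B^2)
\]
are linearly dependent. This set is closed, being defined by the $4\times4$ minors of a $9\times4$ matrix of regular functions. It is invariant, since conjugating $\rho$ conjugates the four matrices simultaneously.

\subsection{The equality $R=R_0\cup Z$}

Let $\rho\in R$. Clearly $L(A^3)=0$, and the relation of $\pi$ says exactly that $L(B^3)=0$. The Cayley--Hamilton theorem, applied to $A$ and to $B$, gives
\[
B^3-A^3=\tr(A^{-1})A-\tr(A)A^2-\tr(B^{-1})B+\tr(B)B^2 .
\]
Applying $L$, we obtain
\[
0=\tr(A^{-1})\,L(A)-\tr(A)\,L(A^2)-\tr(B^{-1})\,L(B)+\tr(B)\,L(B^2).
\]
If $\rho\notin Z$, the four coefficients vanish. These are the equations \eqref{eq:traces}, so $\rho\in R_0$.

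\subsection{The representation $\rho_1$ is not in $Z$}

At $\rho_1$ we have $A^{-3}=I$ and $C=PDP=\om^2DP^2$. By \eqref{eq:weyl},
\[
L(D^iP^j)=\om^2(\om^{-j}-\om^{i})\,D^{i+1}P^{j+2}.
\]
In particular,
\begin{align*}
L(D)&=(\om^2-1)\,D^2P^2, & L(D^2)&=(\om^2-\om)\,P^2,\\
L(P)&=(\om-\om^2)\,D, & L(P^2)&=(1-\om^2)\,DP .
\end{align*}
These are non-zero multiples of four distinct elements of the basis $(D^iP^j)$, so they are linearly independent. Hence $\rho_1\notin Z$, and Proposition \ref{pr:key} is proved.\qed

\begin{rem}
The word $c$ plays almost no role. If it is replaced by any word whose exponent sums $k$ in $a$ and $l$ in $b$ are both prime to $3$, then at $\rho_1$ we have $C=\lambda D^kP^l$ with $\lambda^3=1$, and
\[
L(D^iP^j)=\lambda(\om^{-jk}-\om^{-il})\,D^{i+k}P^{j+l}.
\]
The four matrices are again independent. Theorem \ref{thm:main} therefore holds for all the corresponding groups $\la a,b\mid[c,a^{-3}b^3]\ra$.
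\end{rem}

\end{document}
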